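\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Singular solutions of the matrix Bochner problem]{Singular solutions of the matrix Bochner problem: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Matrix Bochner Problem asks which $N\times N$ weight matrices have orthogonal polynomials that are eigenfunctions of a second-order differential operator. Bono Parisi and Pacharoni found solutions of Hermite, Laguerre and Jacobi type, of every size $N\geq 2$, that are not Darboux transformations of direct sums of classical scalar weights.

We give a short, self-contained proof of their theorem. It treats the three families together and needs no structure theory of algebras of differential operators. A Darboux transformation is excluded using only the three-term recurrence relation, the positivity of the inner product, and the fact that an exponentially decaying function is determined by its moments.
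\end{abstract}

\maketitle

\section{Introduction}

Matrix-valued orthogonal polynomials were introduced by M.~G.~Krein \cite{K49}. In the scalar case, S.~Bochner \cite{B29} showed that the Hermite, Laguerre and Jacobi weights are, up to an affine change of variable, the only ones whose orthogonal polynomials are eigenfunctions of a second-order differential operator. The corresponding question for weight matrices, raised by A.~J.~Dur\'an \cite{D97}, is called the Matrix Bochner Problem.

Let $\mathcal D(W)$ be the algebra of differential operators having the orthogonal polynomials of $W$ as eigenfunctions. W.~R.~Casper and M.~Yakimov \cite{CY22} proved, under a positivity assumption, that a solution $W$ is a Darboux transformation of a direct sum of classical weights exactly when $\mathcal D(W)$ is full. I.~Bono Parisi and I.~Pacharoni exhibited a $2\times2$ solution outside this class in \cite{BP23}, and the following families of arbitrary size in \cite{BP24}.

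\begin{definition}\label{W-def}
Let $N\geq 2$, let $a_1,\dots,a_{N-1}$ be nonzero real numbers, and set
\[
A=\sum_{j=1}^{[N/2]}a_{2j-1}E_{2j-1,2j}+\sum_{j=1}^{[(N-1)/2]}a_{2j}E_{2j+1,2j},
\qquad T(x)=I+Ax .
\]
The weights $W_H$, $W_L$ and $W_J$ are given by
\[
W(x)=T(x)\operatorname{diag}\big(w_1(x),\dots,w_N(x)\big)T(x)^*
\]
with the following choices of $w_1,\dots,w_N$.
\begin{enumerate}
\item \emph{Hermite type:} $w_j=e^{-x^2+2b_jx}$ on $\mathbb R$, with distinct real numbers $b_j$.
\item \emph{Laguerre type:} $w_j=e^{-x}x^{\alpha_j}$ on $(0,\infty)$, with $\alpha_j>-1$ and $\alpha_i-\alpha_j\notin\mathbb Z$ for $i\neq j$.
\item \emph{Jacobi type:} $w_j=(1-x)^{\alpha_j}(1+x)^{\beta_j}$ on $(-1,1)$, with $\alpha_j,\beta_j>-1$. Here $\alpha_i-\alpha_j\notin\mathbb Z$ or $\beta_i-\beta_j\notin\mathbb Z$ for $i\ne j$, and $\alpha_1+\beta_1=\alpha_j+\beta_j+1+(-1)^j$ for all $j$.
\end{enumerate}
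In each case, $w_i/w_j$ is not a rational function when $i\neq j$.
\end{definition}

The purpose of this paper is to give a simpler proof of their main result.

\begin{thm}[Bono Parisi and Pacharoni \cite{BP24}]\label{main-thm}
Let $W$ be one of the weights $W_H$, $W_L$, $W_J$. Then:
\begin{enumerate}
\item[i)] $W$ solves the Matrix Bochner Problem;
\item[ii)] $W$ is not a Darboux transformation of any direct sum of scalar weights, classical or not.
\end{enumerate}
\end{thm}

The difficulty lies in ii). The proof in \cite{BP24} determines the leading coefficient of every operator in $\mathcal D(W)$. It relies on the description of the right Fourier algebra by adjoints \cite{CY22}, on the closure of $\mathcal D(W)$ under adjoints \cite{GT07}, and on the determination of $\mathcal D(w)$ for classical weights $w$ \cite{M05}. It then needs one argument for the Jacobi type and another for the Hermite and Laguerre types. That route also yields that $\mathcal D(W)$ is a polynomial algebra, a separate result which we neither use nor reprove.

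The work closest to ours is \cite[Section 4.2]{BPZ24}. There Bono Parisi, Pacharoni and Zurri\'an show, for the $2\times2$ Hermite weight, that no nonzero row of differential operators carries scalar orthogonal polynomials to combinations of the rows of the matrix ones. Their argument uses the fact that such an operator has an adjoint with polynomial coefficients. We take from them the idea of looking at a single row, and from \cite{BP24} the use of $T$ to diagonalize the inner product.

Our proof of ii) covers all sizes and all three types, and uses no adjoints. It has two steps. First, if $Q$ is an orthogonal row polynomial of positive degree, then $QT$ has at least two nonzero entries (Lemma \ref{two}). Second, if a nonzero differential operator produces the $j$-th entries from the orthogonal polynomials of a scalar weight $v$, then $w_j$ and $v$ have the same moments after each is multiplied by a suitable polynomial (Lemma \ref{scalar}). A Darboux transformation would therefore make some quotient $w_i/w_j$ rational.

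For i) we use the operator found in \cite{BP24}. We verify it through a matching of scalar eigenvalues, a condition that appears in \cite[Section 4]{B26}, but we do not need the explicit orthogonal polynomials used there.

\section{Preliminaries}

\subsection{Classical orthogonal polynomials}
A scalar weight is a function with finite moments that is positive almost everywhere on an interval and zero outside it. All integrals are taken over $\mathbb R$. The monic orthogonal polynomials $p_n$ of a scalar weight satisfy a three-term recurrence relation: $xp_n$ is a linear combination of $p_{n+1}$, $p_n$ and $p_{n-1}$.

Differential operators act on the right, so that $P\cdot\sum_k\partial^kF_k=\sum_kP^{(k)}F_k$. Each classical weight $w$ has an operator $\delta=\partial^2\rho+\partial\tau$, with $\tau=(\rho w)'/w$, for which $x^n\cdot\delta=\lambda(n)x^n+\text{lower terms}$:
\[
\begin{array}{c|c|c|c}
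w&\rho&\tau&\lambda(n)\\ \hline
e^{-x^2+2bx}&1&2b-2x&-2n\\
e^{-x}x^\alpha&x&\alpha+1-x&-n\\
(1-x)^\alpha(1+x)^\beta&1-x^2&\beta-\alpha-(\alpha+\beta+2)x&-n(n+\alpha+\beta+1)
\end{array}
\]
Integration by parts gives $\int(p\cdot\delta)\,\overline q\,w\,dx=-\int p'\,\overline{q'}\,\rho w\,dx$ for polynomials $p,q$. Hence $\delta$ is symmetric with respect to $w$.

\begin{remark}\label{moments}
If $e^{|x|/2}\phi(x)$ is integrable and all moments of $\phi$ vanish, then $\phi=0$ almost everywhere. Indeed, the Fourier transform of $\phi$ is holomorphic in the strip $|\operatorname{Im}z|<1/2$, and all its derivatives vanish at $0$. The integrability condition holds for any sum of polynomial multiples of the weights in the table.
\end{remark}

\subsection{Matrix-valued orthogonal polynomials}
A weight matrix $W$ defines the form $\langle Q,R\rangle=\int QWR^*dx$, which we use both for square and for row polynomials. Let $P_n$ be its monic orthogonal polynomials. If $c\neq0$ is a constant row vector, then $cP_n$ has degree $n$ and is orthogonal to every row polynomial of degree less than $n$.

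Let $W$ be as in Definition \ref{W-def}, and let $e_1,\dots,e_N$ be the standard row vectors. The nonzero entries of $A$ lie in odd rows and even columns, so $A^2=0$ and $T^{-1}=I-Ax$. For row polynomials $Q$ and $R$ we have
\begin{equation}\label{inner}
\langle Q,R\rangle=\sum_{j=1}^N\int (QT)_j\,\overline{(RT)_j}\;w_j\,dx .
\end{equation}

\subsection{Bispectral Darboux transformations}
We use the definition of \cite{CY22,BP24}. Let $V$ and $W$ be weight matrices with monic orthogonal polynomials $S_n$ and $P_n$. Then $W$ is a \emph{Darboux transformation} of $V$ if
\[
C_nP_n=S_n\cdot\mathfrak DF^{-1}
\qquad\text{and}\qquad
\widetilde C_nS_n=P_n\cdot\widetilde F^{-1}\widetilde{\mathfrak D}.
\]
Here $F,\widetilde F$ are matrix polynomials, the constant matrices $C_n,\widetilde C_n$ are nonsingular for all but finitely many $n$, and $\mathfrak D,\widetilde{\mathfrak D}$ are differential operators with polynomial coefficients. These operators are also required to lie in the right Fourier algebra of $V$, a condition we shall not need.

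We use only the following consequence. There is a matrix differential operator $\mathcal U$ with rational coefficients such that
\begin{equation}\label{darboux}
S_n\cdot\mathcal U=C_nP_n,\quad\text{with $C_n$ nonsingular, for all large $n$.}
\end{equation}
If instead $V$ is a Darboux transformation of $W$, the second relation of the definition gives the same conclusion.

\section{Nonexistence of Darboux transformations}

From now on $W$ is one of the weights $W_H$, $W_L$, $W_J$, and $P_n$ are its monic orthogonal polynomials. We start with a consequence of the shape of $A$.

\begin{lemma}\label{two}
Let $Q$ be a row polynomial of degree $n\geq1$ that is orthogonal to all row polynomials of degree less than $n$. Then $QT$ has at least two nonzero entries.
\end{lemma}

\begin{proof}
Otherwise $QT=qe_j$ for some $j$ and some polynomial $q\neq0$, that is, $Q=q\,(e_j-xe_jA)$. It suffices to find a row polynomial $R$ of degree less than $n$ with $(RT)_j=q$, since then \eqref{inner} gives the contradiction
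\[
0=\langle Q,R\rangle=\int|q|^2w_j\,dx .
\]
If $j$ is odd, then $e_jA\neq0$, so $\deg q=n-1$. We take $R=qe_j$.

If $j$ is even, then $e_jA=0$, so $\deg q=n$. We write $q=q(0)+a_{j-1}xs$ with $\deg s=n-1$, and take $R=q(0)e_j+se_{j-1}$.
\end{proof}

The next lemma concerns scalar weights only. Its proof combines two standard devices: repeated commutators with $x$, as in the bispectral problem \cite{DG86}, and the expansion of a moment functional in orthogonal polynomials, as in the theory of coherent pairs (see, for instance, \cite{CM19}).

\begin{lemma}\label{scalar}
Let $v$ and $w$ be scalar weights, and let $p_n$ be the monic orthogonal polynomials for $v$. Let $u\neq0$ be a scalar differential operator with polynomial coefficients such that, for each polynomial $f$,
\begin{equation}\label{vanish}
\int(p_n\cdot u)\,f\,w\,dx=0\qquad\text{for all large $n$ (depending on $f$).}
\end{equation}
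Then there are nonzero polynomials $g$ and $h$ such that
\begin{equation}\label{same}
\int f\,g\,w\,dx=\int f\,h\,v\,dx\qquad\text{for all polynomials $f$.}
\end{equation}
\end{lemma}

\begin{proof}
Write $u=\sum_{k=0}^m\partial^kg_k$ with $g_m\neq0$. The operator $\widehat u=\sum_{k=1}^mk\,\partial^{k-1}g_k$ satisfies
\[
p_n\cdot\widehat u=(xp_n)\cdot u-x\,(p_n\cdot u).
\]
Since $xp_n$ is a combination of $p_{n+1}$, $p_n$ and $p_{n-1}$, property \eqref{vanish} passes from $u$ to $\widehat u$. After $m$ such steps it holds for the operator of multiplication by $g=m!\,g_m$. In particular $\int p_n\,g\,w\,dx=0$ for all large $n$, so that
\[
h=\sum_{n\geq0}\frac{\int p_n\,g\,w\,dx}{\int p_n^2\,v\,dx}\;p_n
\]
is a polynomial. By orthogonality, \eqref{same} holds for each $f=p_n$, and hence for all $f$. The choice $f=\overline g$ shows that $h\neq0$.
\end{proof}

We can now show that not even one row of \eqref{darboux} can hold when $V$ is diagonal.

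\begin{thm}\label{no-row}
Let $p_n$ be the monic orthogonal polynomials of any scalar weight $v$. There is no $1\times N$ differential operator $U$ with rational coefficients such that, for all large $n$,
\[
p_n\cdot U=c_nP_n\qquad\text{with a constant row vector } c_n\neq0 .
\]
\end{thm}

\begin{proof}
Suppose that $U$ exists, and put $Q_n=c_nP_n$. Let $d\neq0$ be a common denominator of the coefficients of $U$. Then $UTd=(u_1,\dots,u_N)$ has polynomial coefficients, and
\[
p_n\cdot u_k=d\,(Q_nT)_k\qquad\text{for $1\leq k\leq N$ and all large $n$.}
\]
By Lemma \ref{two}, there are indices $i\neq j$ with $u_i\neq0$ and $u_j\neq0$.

For any polynomial $f$, the row $\overline{df}\,e_kT^{-1}$ is a polynomial that does not depend on $n$. Thus \eqref{inner} gives
\[
\int(p_n\cdot u_k)\,f\,w_k\,dx=\big\langle Q_n,\;\overline{df}\,e_kT^{-1}\big\rangle=0
\qquad\text{for all large $n$.}
\]
So Lemma \ref{scalar} applies to $(u_i,w_i)$ and to $(u_j,w_j)$. It provides nonzero polynomials $g_i,h_i$ and $g_j,h_j$, which satisfy
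\[
\int f\,h_jg_i\,w_i\,dx=\int f\,h_ih_j\,v\,dx=\int f\,h_ig_j\,w_j\,dx
\qquad\text{for all polynomials $f$.}
\]
By Remark \ref{moments} and continuity, $h_jg_iw_i=h_ig_jw_j$ on the interval of orthogonality. Hence $w_i/w_j$ is rational, contrary to Definition \ref{W-def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm} ii)]
Suppose that $W$ is a Darboux transformation of a direct sum of scalar weights $V=v_1\oplus\dots\oplus v_N$. The first row of $S_n$ is $p_ne_1$, where $p_n$ are the monic orthogonal polynomials for $v_1$. The first row of \eqref{darboux} therefore reads $p_n\cdot U=c_nP_n$, where $U$ is the first row of $\mathcal U$ and $c_n=e_1C_n\neq0$. This contradicts Theorem \ref{no-row}.
\end{proof}

\section{Solutions of the Matrix Bochner Problem}

It remains to prove Theorem \ref{main-thm} i). Let $\delta_j=\partial^2\rho+\partial\tau_j$ be the classical operator of $w_j$. Let $\kappa$ be $2$, $1$ or $\alpha_1+\beta_1$ for $W_H$, $W_L$ or $W_J$, respectively. Put $\Delta_j=\delta_j$ for odd $j$, and $\Delta_j=\delta_j+\kappa$ for even $j$.

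\begin{prop}\label{bochner}
The second-order operator $D=T\operatorname{diag}(\Delta_1,\dots,\Delta_N)\,T^{-1}$ satisfies $P_n\cdot D=\Lambda_nP_n$ for all $n\geq0$, with constant matrices $\Lambda_n$.
\end{prop}

\begin{proof}
The operator $D$ has polynomial coefficients and leading term $\partial^2\rho I$. Each $\Delta_j$ is symmetric with respect to $w_j$, so $D$ is symmetric with respect to $W$, by \eqref{inner}.

We claim that $D$ does not raise degrees. For even $j$ we have $(x^ne_j)\cdot D=(x^n\cdot\Delta_j)\,e_j$, which has degree at most $n$. For odd $i$ we have
\[
(x^ne_i)\cdot D=(x^n\cdot\Delta_i)\,e_i+\sum_{j\text{ even}}A_{ij}\Big(x^{n+1}\cdot\Delta_j-x\,(x^n\cdot\Delta_i)\Big)e_j .
\]
In the Jacobi case, $\alpha_i+\beta_i=\kappa$ and $\alpha_j+\beta_j=\kappa-2$. The coefficient of $x^{n+1}$ in the large parentheses is therefore
\begin{align*}
-2(n+1)+2+2n&=0&&\text{for }W_H,\\
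-(n+1)+1+n&=0&&\text{for }W_L,\\
-(n+1)(n+\kappa)+\kappa+n(n+\kappa+1)&=0&&\text{for }W_J,
\end{align*}
which proves the claim.

Consequently $P_n\cdot D$ has degree at most $n$, and $\langle P_n\cdot D,P_m\rangle=\langle P_n,P_m\cdot D\rangle=0$ for $m<n$. Hence $P_n\cdot D=\Lambda_nP_n$.
\end{proof}

This completes the proof of Theorem \ref{main-thm}.

\section{The examples of size $2\times2$}

For $N=2$ and $a=a_1$, the three families and their operators are
\[
W=\begin{pmatrix}w_1+a^2x^2w_2&axw_2\\ axw_2&w_2\end{pmatrix},
\]
\[
D=\partial^2\rho I+\partial\begin{pmatrix}\tau_1&a\big(2\rho+x(\tau_2-\tau_1)\big)\\0&\tau_2\end{pmatrix}
+\begin{pmatrix}0&a(\tau_2+\kappa x)\\0&\kappa\end{pmatrix}.
\]

This size already shows that Theorem \ref{no-row} needs the hypothesis on the quotients $w_i/w_j$. Take $w_1=w_2=e^{-x^2}$, and let $p_n$ be the monic Hermite polynomials, so that $p_{n+1}=xp_n-\frac12p_n'$. The row $Q_n=p_n\cdot\big(1,\,-\tfrac a2\partial\big)$ has degree $n$ and satisfies $Q_nT=(p_n,\,ap_{n+1})$. By \eqref{inner}, it is orthogonal to all rows of lower degree. Thus $Q_n=c_nP_n$ with $c_n\neq0$ for every $n$.

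\end{document}
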